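# The complexity of navigational hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The navigational hierarchy of basis $\mathcal C$ is obtained by iterating an operator $\mathcal C\mapsto\mathrm{TL}(\mathcal C)$. This operator builds a unary temporal logic whose modalities test infixes against languages of $\mathcal C$. For the bases $\mathrm{ST}=\{\emptyset,A^*\}$ and $\mathrm{DD}=\{\emptyset,\{\varepsilon\},A^+,A^*\}$, the levels exhaust the star-free languages. Place and Zeitoun proved that separation and covering are decidable at level two of both hierarchies, and membership at level three.

We determine the exact complexity of these problems, at these levels and at all higher ones. For every $n\ge2$, separation and covering at level $n$ are $(n-1)$-EXPSPACE-complete. Membership at level $n+1$ is $(n-1)$-EXPSPACE-complete for deterministic automata and $n$-EXPSPACE-complete for nondeterministic ones. In particular, separation by two-variable logic with between predicates is EXPSPACE-complete, and the level of a star-free language is computable, but not in elementary time. The lower bounds hold over a fixed alphabet and for all group bases.

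## I. Introduction

**Context.** A standard way to study a formalism for regular languages is to solve its *membership* problem: can a given regular language be defined in it? The model result is Schützenberger's algorithm for the star-free languages [14]. Two harder problems are often needed along the way. *Separation* asks for a definable language that contains one given language and avoids another. *Covering* [7] extends separation to any number of languages.

Once these problems are posed for all levels of a hierarchy, one wants to know how their cost grows with the level. Place and Zeitoun studied this for low levels of concatenation hierarchies [8]. Two recent preprints treat membership for Boolean polynomial closure [17] and decidability of every full level of the dot-depth hierarchy [18].

**Navigational hierarchies.** We consider the hierarchies that Place and Zeitoun investigate in [12]. Given a class $\mathcal C$, the logic $\mathrm{TL}[\mathcal C]$ has a future and a past modality for each $L\in\mathcal C$. These move to another position, provided that the infix crossed is in $L$. Iterating the construction $n$ times gives the level $\mathrm{TL}_n(\mathcal C)$.

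For the bases ST and DD, level one is unary temporal logic, or equivalently two-variable first-order logic, without and with successor [3, 16]. Level two consists of the logics with between predicates of Krebs, Lodaya, Pandya and Straubing, who proved that they have decidable membership [5]. The main theorem of [12] shows that $\mathrm{TL}_2(\mathrm{ST})$ and $\mathrm{TL}_2(\mathrm{DD})$ have decidable covering. By the characterization of [11], level three then has decidable membership. No complexity bound is stated in [12], and the higher levels are left open there. Results on the dot-depth do not apply to them, since $\mathrm{TL}_2(\mathrm{DD})$ already contains languages of arbitrarily large dot-depth [12].

**Contributions.** We prove the following completeness results for both bases.

| Problem for level $n$ | Input | Complete for |
|---|---|---|
| Separation and covering, $n\ge2$ | DFAs or NFAs | $(n-1)$-EXPSPACE |
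| Membership, $n\ge3$ | DFA | $(n-2)$-EXPSPACE |
| Membership, $n\ge3$ | NFA | $(n-1)$-EXPSPACE |

For the upper bounds, we compute sets of sets of values, with one layer for each level. A cycle of three reductions removes one layer, and each reduction runs in space polynomial in the size of the objects that it handles. Nested ratings already appear in [10]. The three reductions extend to this setting the covering algorithm for two-variable logic [7], the insertion of idempotents that eliminates the successor [9], and the induction on minimal alphabets of [12].

For the lower bounds, we encode a game in a covering instance. The same encoding yields EXPSPACE-hardness at level two and reduces covering to separation at each level. A second construction moves one level up and makes the instance exponentially smaller. It combines Kozen's encoding of computations by intersections of automata [4] with an idea of [8]: transitions are tagged by words that the class cannot distinguish.

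The lower bounds apply to all group bases considered in [12], such as the modulo languages and the group languages. We prove upper bounds only for ST and DD.

**Organization.** Section II fixes the terminology. Section III defines the hierarchies and states the main theorem. Section IV introduces nested imprints, and Section V computes them. Section VI proves the lower bounds. Four auxiliary lemmas are proved in the appendices.

## II. Preliminaries

A word $w\in A^*$ has positions $0,\dots,|w|+1$. The two extreme positions are labeled $min$ and $max$, and the others carry the letters.

**Classes.** A *prevariety* is a Boolean algebra of regular languages that is closed under left and right quotients. We write GR for the class of languages recognized by finite groups. For a class $\mathcal G$, we let $\mathcal G^+$ consist of the languages $L\cup\{\varepsilon\}$ and $L\cap A^+$ with $L\in\mathcal G$. The classes ST, $\mathrm{DD}=\mathrm{ST}^+$ and $\mathrm{GR}^+$ are prevarieties.

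**Congruences.** All congruences have finite index. A *$\mathcal C$-congruence* is one whose classes belong to $\mathcal C$. If $\mathcal C$ is a prevariety, a language belongs to $\mathcal C$ exactly when its syntactic congruence is a $\mathcal C$-congruence. Hence any finitely many languages of $\mathcal C$ are unions of classes of a single $\mathcal C$-congruence, which is said to *saturate* them. We write $u^\omega$ for a power of $u$ that is idempotent modulo the congruences under consideration.

**Decision problems.** Let $\mathcal C$ be a prevariety. A finite family of languages is *$\mathcal C$-coverable* if there is a $\mathcal C$-congruence none of whose classes meets all of them. Equivalently, the languages have supersets in $\mathcal C$ with empty intersection. *Covering* asks whether a family is coverable. An instance $(L,\mathbf L)$ in the sense of [7, 12] is the family $\{L\}\cup\mathbf L$. *Separation* is the case of two languages. *Membership* asks whether one language belongs to $\mathcal C$.

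**Complexity.** Let $\exp_0(t)=t$ and $\exp_{d+1}(t)=2^{\exp_d(t)}$. The class $d$-EXPSPACE consists of the problems solvable in space $\exp_d(p(|x|))$ for a polynomial $p$. Hardness refers to logarithmic space reductions.

## III. Navigational hierarchies

### A. Definition

The formulas of $\mathrm{TL}[\mathcal C]$ are built from $\top$, $min$, $max$ and the letters, using Boolean connectives and modalities $\mathrm F_L,\mathrm P_L$ for $L\in\mathcal C$. The formula $\mathrm F_L\varphi$ holds at $i$ if $\varphi$ holds at some $j>i$ such that the infix strictly between $i$ and $j$ is in $L$. The modality $\mathrm P_L$ is symmetric. We omit the subscript $A^*$.

A formula defines the set of words in which it holds at position $0$. These languages form the class $\mathrm{TL}(\mathcal C)$. We let $\mathrm{TL}_0(\mathcal C)=\mathcal C$ and $\mathrm{TL}_{n+1}(\mathcal C)=\mathrm{TL}(\mathrm{TL}_n(\mathcal C))$.

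We rely on the following result of [11], in the form for morphisms given in [12, Section IV and Appendix C]. For a morphism $\alpha:A^*\to M$, a *$\mathcal C$-pair* is a pair $(s,t)$ such that $\alpha^{-1}(s)$ and $\alpha^{-1}(t)$ are not $\mathcal C$-separable.

**Theorem 1** (Place and Zeitoun). *Let $\mathcal C$ be a prevariety. Then $\mathrm{TL}(\mathcal C)$ is a prevariety. A surjective morphism onto a finite monoid recognizes only languages of $\mathrm{TL}(\mathcal C)$ if and only if $(esete)^\omega=(esete)^\omega ete(esete)^\omega$ whenever $e$ is idempotent and $(e,s),(e,t)$ are $\mathcal C$-pairs.*

We say that a congruence $\equiv$ *controls* a congruence $\equiv'$ if
$$(esete)^\omega\equiv'(esete)^\omega\,ete\,(esete)^\omega\qquad\text{whenever } e\equiv s\equiv t\text{ and }e\equiv' ee.\tag{1}$$
In this case, every refinement $\equiv''$ of $\equiv$ controls the intersection of $\equiv''$ and $\equiv'$.

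**Lemma 2.** *Let $\mathcal C$ be a prevariety. A congruence $\equiv'$ is a $\mathrm{TL}(\mathcal C)$-congruence if and only if some $\mathcal C$-congruence controls it.*

*Proof.* We apply Theorem 1 to the quotient by $\equiv'$. Suppose that $\equiv$ controls $\equiv'$. Given $\mathcal C$-pairs $(e,s),(e,t)$ with $e$ idempotent, there are words $u\equiv u_s$ and $v\equiv v_t$ with respective images $e,s,e,t$. Applying (1) to $uv$, $u_sv$ and $uv_t$ gives the required equation.

Conversely, let $\equiv$ be a $\mathcal C$-congruence saturating one separator for each pair that is not a $\mathcal C$-pair. The images of $\equiv$-equivalent words form a $\mathcal C$-pair, so (1) holds. ∎

### B. Main theorem

**Theorem 3.** *Let $n\ge2$ and $\mathcal C\in\{\mathrm{ST},\mathrm{DD}\}$.*

1. *Separation and covering for $\mathrm{TL}_n(\mathcal C)$ are $(n-1)$-EXPSPACE-complete, both for DFAs and for NFAs.*
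2. *Membership for $\mathrm{TL}_{n+1}(\mathcal C)$ is $(n-1)$-EXPSPACE-complete for DFAs and $n$-EXPSPACE-complete for NFAs.*

*The upper bounds allow the alphabet to be part of the input. The lower bounds hold over an alphabet depending only on $n$, and for every prevariety $\mathcal C$ with $\mathrm{ST}\subseteq\mathcal C\subseteq\mathrm{GR}^+$.*

For ST and DD, the union of the levels is the class of star-free languages [12], and star-freeness can be tested in elementary time [14]. The space hierarchy theorem therefore gives the following.

**Corollary 4.** *For $\mathcal C\in\{\mathrm{ST},\mathrm{DD}\}$, the least $n$ such that a star-free language belongs to $\mathrm{TL}_n(\mathcal C)$ is computable from a DFA, but not in elementary time.*

The upper bounds for membership follow from those for separation by the next proposition, after determinization in the case of NFAs. It refines the reduction of [11] by avoiding the syntactic monoid.

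**Proposition 5.** *For a prevariety $\mathcal C$, $\mathrm{TL}(\mathcal C)$-membership for DFAs can be decided in polynomial time with an oracle for $\mathcal C$-separation.*

*Proof.* Minimize the automaton. Given states $q_0,\dots,q_5$ with $q_0\ne q_4$, consider three languages, each with a DFA of polynomial size:

- $E$ consists of the words fixing all six states;
- $S$ consists of the words mapping $q_0,q_2,q_4$ to $q_1,q_3,q_5$;
- $T$ consists of the words mapping $q_1,q_0,q_3,q_5$ to $q_0,q_2,q_4,q_4$.

We show that the language is outside $\mathrm{TL}(\mathcal C)$ exactly when, for some such states, $E$ is $\mathcal C$-separable neither from $S$ nor from $T$.

Assume this condition, and let $\equiv$ be a $\mathcal C$-congruence. Take $u\equiv u_s$ and $v\equiv v_t$ with $u,v\in E$, $u_s\in S$ and $v_t\in T$. Put $e=(uv)^\omega$, $s=u_sv(uv)^{\omega-1}$ and $t=uv_t(uv)^{\omega-1}$. The two sides of (1) map $q_0$ to $q_0$ and to $q_4$. Thus no $\mathcal C$-congruence controls the syntactic congruence.

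Conversely, let $\equiv$ be a $\mathcal C$-congruence saturating one separator for each separable pair $(E,S)$ or $(E,T)$. If the language is outside $\mathrm{TL}(\mathcal C)$, some $e,s,t$ violate (1) for the syntactic congruence, so the two sides act differently on a state $q$. Put $z=esete$, $s'=z^{2\omega-1}ese$, $t'=ete$ and $q_0=qz^\omega$. Let $q_1=q_0s'$, $q_2=q_0t'$, $q_3=q_2s'$, $q_4=q_3t'$ and $q_5=q_4s'$. Since $s't'$ acts as $z^\omega$, we have $q_4\neq q_0$, $e\in E$, $s'\in S$ and $t'\in T$. Both $s'$ and $t'$ are $\equiv$-equivalent to powers of $e$, so neither pair is separable. ∎

## IV. Nested imprints

We extend the optimal imprints of [7] so that they describe several levels together. We work with paths in graphs, because the reductions of Section V produce them.

### A. Towers

Fix a finite idempotent semiring $R$, ordered by $r\le r'$ when $r+r'=r'$. Let $R_1=R$, and let $R_{i+1}$ be the set of nonempty downward closed subsets of $R_i$. It is an idempotent semiring for union and the product $XY={\downarrow}\{xy\mid x\in X,\ y\in Y\}$, where ${\downarrow}$ is downward closure. Its order is inclusion.

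Fix $m\ge1$. A *chain* is a tuple $(r_1,\dots,r_m)$ with $r_1\in R_m$ and $r_{j+1}\in r_j$ for $j<m$. Thus $r_m\in R$. Chains form a monoid under componentwise product.

An *$m$-graph* $\Gamma$ is a finite directed multigraph in which each edge $b$ has a label $\lambda(b)\in R_m$. A *letter* is an edge $b$ together with a chain whose first entry is $\lambda(b)$. A *word* is a path of letters, and there is an empty word at each vertex. We write $\pi(w)=(\pi_1(w),\dots,\pi_m(w))$ for the product of the chains of $w$. We write $w\approx_jw'$ if the two words follow the same path and their chains agree, letter by letter, on the first $j$ entries. Level $j$ will see only this part of a word.

Congruences on $\Gamma$ relate only words with the same endpoints. Control is defined by (1), where $e,s,t$ are loops at a common vertex. We use three congruences as *bases*.

- ST relates all words with the same endpoints.
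- DD also distinguishes empty words from nonempty ones.
- AT is defined when each edge $b$ has a *color* $c(b)$, which is a nonempty subset of a fixed finite set. The color of a word is the union of the colors of its edges. AT relates words with the same endpoints and color.

A *tower* over a basis $\equiv_0$ is a sequence $\theta=(\equiv_1,\dots,\equiv_m)$ of congruences such that each $\equiv_j$ contains $\approx_j$, refines $\equiv_{j-1}$, and is controlled by $\equiv_{j-1}$. The constant sequence $\equiv_0$ is a tower, and towers are closed under componentwise intersection. The *values* of a word are
$$\nu_m^\theta(w)=\sum_{w'\equiv_m w}\pi_m(w'),\qquad \nu^\theta_j(w)={\downarrow}\{\nu^\theta_{j+1}(w')\mid w'\equiv_jw\}\quad(j<m).$$
They form a chain $\nu^\theta(w)$. We omit $\theta$ when it is clear.

**Lemma 6.** *Values can only decrease when the tower is refined. Moreover:*

1. *$\nu_j(u)\nu_j(v)\le\nu_j(uv)$ and $\pi_j(w)\le\nu_j(w)$.*
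2. *Let $\chi$ map the words of a $\equiv_1$-class to chains. Suppose that each $\chi_j(w)$ depends only on the $\equiv_j$-class of $w$, and that $\pi_m(w)\le\chi_m(w)$ for all these words. Then $\nu_1(w)\le\chi_1(w)$.*

*Proof.* Each assertion follows by downward induction on $j$. For the last one, we prove $\nu_j(w)\le\chi_j(w)$. For $\pi_j\le\nu_j$, the product inequality leaves only the cases of an empty word, which is immediate, and of a letter $a$. Every $r\in\pi_j(a)$ equals $\pi_{j+1}(a')$ for some $a'\approx_ja$. Hence $r\le\nu_{j+1}(a')\in\nu_j(a)$. ∎

The *optimal imprint* of a set $K$ of words for a basis $\mathcal C$ is
$$\mathcal I_{\mathcal C}[\Gamma,K]=\bigcap_{\theta\text{ over }\mathcal C}{\downarrow}\{\nu_1^\theta(w)\mid w\in K\}\subseteq R_m .$$
Since $R_m$ is finite, a single tower attains this intersection for any finitely many sets $K$. We call such a tower *optimal*.

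### B. Application to covering

Consider a family of NFAs over $A$ with disjoint sets of states. Let $R$ be the semiring of binary relations on all these states, and let $\rho:A^*\to R$ be the transition morphism. A relation is *accepting* if it contains, for each automaton, a pair made of an initial and a final state.

The *canonical chain* of $a\in A$ is given by $r_n=\rho(a)$ and $r_j={\downarrow}\{r_{j+1}\}$. Let $\Gamma_A$ be the $n$-graph with one vertex and one edge for each $a\in A$, labeled by the first entry of this chain.

**Proposition 7.** *Let $\mathcal C\in\{\mathrm{ST},\mathrm{DD}\}$, and let $K$ be the set of all words of $\Gamma_A$. The family is not $\mathrm{TL}_n(\mathcal C)$-coverable if and only if some chain has its first entry in $\mathcal I_{\mathcal C}[\Gamma_A,K]$ and its last entry accepting.*

*Proof.* By Lemma 2, the $\mathrm{TL}_n(\mathcal C)$-congruences are those refined by the last member of a sequence $\equiv_0,\dots,\equiv_n$ on $A^*$ of the following form: $\equiv_0$ is the finest $\mathcal C$-congruence, and every other member refines and is controlled by its predecessor. So the family is not coverable exactly when each such sequence has a $\equiv_n$-class $W$ for which $\sum_{w\in W}\rho(w)$ is accepting. On the other hand, the condition on chains says that each tower has an accepting value $\nu_n(w)$.

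Forgetting the chains pulls a sequence back to a tower whose values $\nu_n$ are these sums. Restricting a tower to the letters with canonical chains gives a sequence whose sums are below values $\nu_n$. Hence the two conditions are equivalent. ∎

### C. Building towers

The *content* of a word is its set of edges. The first lemma is a form of the locality of the variety $\mathbf{DA}$ [1]. It is proved in Appendix A.

**Lemma 8.** *Let $\equiv$ be a congruence on the paths of a finite graph, controlled by ST. Let $u,v$ be idempotent loops with the same content $B$. Then all paths $uzv$, where the content of $z$ is included in $B$, are equivalent.*

The next lemma transports a tower along a substitution.

**Lemma 9.** *Let $\theta$ be a tower on $\Gamma$, and let $\Gamma'$ be an $m$-graph whose vertices are mapped to those of $\Gamma$. For each edge $b$ of $\Gamma'$, let $w_b$ be a word between the images of its endpoints with $\lambda(b)\le\nu_1(w_b)$. There is a morphism $\sigma$ from the words of $\Gamma'$ to those of $\Gamma$, with $\sigma(a)\equiv_1w_b$ for each letter $a$ on $b$, that has the following property.*

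*For $u,u'$ with the same endpoints, write $u\equiv'_ju'$ if $\sigma(u)\equiv_j\sigma(u')$. If $\equiv'_1$ refines and is controlled by a basis of $\Gamma'$, these congruences form a tower $\theta'$, and $\nu_1^{\theta'}(u)\le\nu^\theta_1(\sigma(u))$.*

*Proof.* Let $a$ have edge $b$ and chain $(r_1,\dots,r_m)$. Put $w_1=w_b$. If $r_j\le\nu_j(w_j)$, then $r_{j+1}\in\nu_j(w_j)$, so there is $w_{j+1}\equiv_jw_j$ with $r_{j+1}\le\nu_{j+1}(w_{j+1})$. Choose it as a function of $b,r_1,\dots,r_{j+1}$, and let $\sigma(a)=w_m$. Then $\sigma(a)\equiv_jw_j$, so $\equiv'_j$ contains $\approx_j$. Control is preserved by inverse images. The inequality is Lemma 6(2) with $\chi(u)=\nu^\theta(\sigma(u))$. ∎

We now make first and last occurrences visible. Given a tower $\theta$, write $w\equiv^+_jw'$ if $w\equiv_jw'$, the two words have the same content, and the following holds for every set $D$ of edges meeting this content. If $w=paq$ and $w'=p'a'q'$ are both factored at their first letter in $D$, or both at their last, then $p\equiv_jp'$, $a\approx_ja'$ and $q\equiv_jq'$.

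**Lemma 10.** *These relations form a tower $\theta^+$ over the same basis. For each such factorization, $\nu_1^{\theta^+}(paq)\le\nu_1^\theta(p)\,\pi_1(a)\,\nu_1^\theta(q)$.*

*Proof.* They are decreasing congruences, and $\equiv_j^+$ contains $\approx_j$. To check (1), let $z=esete$. Both sides have the content of $z$, and we may multiply both by $z^\omega$ on the left and on the right. All first and last occurrences then lie in the added factors, and the middle factors are $\equiv_j$-equivalent. The inequality is Lemma 6(2) with $\chi(paq)=\nu^\theta(p)\pi(a)\nu^\theta(q)$. ∎

Finally, we transport a tower along a recoding. Let $(\equiv_j)$ and $(\equiv'_j)$ be towers on $\Gamma$ and $\Gamma'$, over bases $\equiv_0$ and $\equiv'_0$. Suppose that some words of $\Gamma$ are called *long*, that they form a union of $\equiv_1$-classes, and that every word with a long factor is long. Let $f$ map long words to words of $\Gamma'$. Write $w\sim_jw'$ if $w\equiv_jw'$ and, when these words are long, $f(w)\equiv'_jf(w')$.

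**Lemma 11.** *The relations $\sim_j$ form a tower over $\equiv_0$ if the following conditions hold.*

- (a) *Each $\sim_j$ is a congruence containing $\approx_j$.*
- (b) *For each long loop $e$, there is a word $h$ such that $f(uv)=f(u)hf(v)$ for all loops $u,v$ that begin and end with $e$. Moreover, $f(u)h\equiv'_0f(e)h$ whenever such a loop satisfies $u\equiv_0e$.*
- (c) *If $e\equiv_1ee$ and $e$ is not long, then no word $\equiv_0$-equivalent to $e$ is long.*

*Proof.* Let $e\sim_{j-1}s\sim_{j-1}t$ and $e\sim_jee$, where $\sim_0$ is $\equiv_0$. Equation (1) holds modulo $\equiv_j$. If $e$ is not long, neither side is long by (c), and we are done.

Otherwise, $\varphi(u)=f(u)h$ is a morphism on the semigroup of loops beginning and ending with $e$. The loop $\varphi(e)$ is idempotent modulo $\equiv'_j$. It is $\equiv'_{j-1}$-equivalent to $\varphi(ese)$ and $\varphi(ete)$, by (b) if $j=1$ and by the definition of $\sim_{j-1}$ otherwise. Let $U,U'$ be the two sides of (1) for the triple $e,ese,ete$. We obtain $\varphi(U)\equiv'_j\varphi(U')$. Since $f(Ue)=\varphi(U)f(e)$, and likewise for $U'$, this gives $Ue\sim_jU'e$. As $e$ is idempotent, this is (1) for $e,s,t$. ∎

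## V. Optimal imprints at all levels

**Preliminaries.** Let $\Gamma$ be an $m$-graph. We write $K(v,v')$ for the set of words from $v$ to $v'$, $K^+(v,v')$ for the nonempty ones, and $K_B(v,v')$ for those of color $B$. When the basis is ST, we color each edge $b$ by $\{b\}$, so that colors are contents.

For $m\ge2$, let $\Gamma^{\downarrow}$ be the $(m-1)$-graph obtained by replacing each edge $b$ by parallel edges of color $\{b\}$, one labeled $r$ for each $r\in\lambda(b)$. The two graphs have the same words. For a content $B$ with $K_B(v,v')\neq\emptyset$, define $Z_B(v,v')\in R_m$ by
$$Z_B(v,v')=\sum_{w\in K_B(v,v')}\pi_1(w)\quad\text{if }m=1,\qquad Z_B(v,v')=\mathcal I_{\mathrm{AT}}[\Gamma^\downarrow,K_B(v,v')]\quad\text{if }m\ge2 .$$
The *content congruence* relates words with the same endpoints and content. It is controlled by ST, so every ST-tower has a refinement in which $\equiv_1$ refines it.

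**Lemma 12.** *There is an ST-tower with $\nu_1(w)=Z_B(v,v')$ for all $B,v,v'$ and $w\in K_B(v,v')$. Every ST-tower satisfies $Z_B(v,v')\le\sum_{w\in K_B(v,v')}\nu_1(w)$. Hence $Z_B(v,v')$ is the sum of the elements of $\mathcal I_{\mathrm{ST}}[\Gamma,K_B(v,v')]$.*

*Proof.* For the first assertion, take the content congruence followed, if $m\ge2$, by an optimal AT-tower of $\Gamma^\downarrow$.

For $m=1$, the second assertion follows from Lemma 6. Let $m\ge2$. We may assume that $\equiv_1$ refines the content congruence. It suffices to show that $(\equiv_2,\dots,\equiv_m)$ is an AT-tower of $\Gamma^\downarrow$. Let $e,s,t$ be loops at one vertex with the same content, and let $e\equiv_2ee$. Lemma 8 gives $ese\equiv_1e\equiv_1ete$. Thus (1) holds modulo $\equiv_2$ for $e,ese,ete$, and therefore for $e,s,t$. ∎

We need a second auxiliary graph. Let $Q(v,v')=\pi_1(K^+(v,v'))$, and let $\omega$ be an idempotent exponent for $R_m$. The vertices of the $m$-graph $\Gamma^\bullet$ are the *hubs* $(v,X)$ with $X\in Q(v,v)$. Its edges are:

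- an *idle edge* from each hub $(v,X)$ to itself, labeled $X$;
- a *bridge* from $(v,X)$ to $(v',Y)$ labeled $r$, for each $r\in Q(v,v')$ with $X^\omega rY^\omega=r$.

**Characterization.** Consider a family $S$ of downward closed sets $S_B(v,v')\subseteq R_m$. It is *multiplicative* if

- $1\in S_\emptyset(v,v)$ for each vertex $v$;
- $\lambda(b)\in S_{c(b)}(v,v')$ for each edge $b$ from $v$ to $v'$;
- $S_B(v,v')\,S_{B'}(v',v'')\subseteq S_{B\cup B'}(v,v'')$.

Let $\Gamma[S_B]$ have the vertices of $\Gamma$ and one edge from $v$ to $v'$ labeled $r$ for each $r\in S_B(v,v')$. A multiplicative family is *ST-saturated*, or *AT-saturated*, if it is closed under the corresponding operation for all $B\ne\emptyset$.

- **ST-operation.** If $E\in S_B(v,v)$ and $F\in S_B(v',v')$ are idempotent and $Z_B(v,v')$ is defined, then $E\,Z_B(v,v')\,F\in S_B(v,v')$.
- **AT-operation.** $\mathcal I_{\mathrm{DD}}[\Gamma[S_B],K^+(v,v')]\subseteq S_B(v,v')$.

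Both operations are monotone. For the second, this holds because towers restrict to subgraphs.

**Theorem 13.** *Let $\Gamma$ be an $m$-graph.*

1. *The sets $\mathcal I_{\mathrm{ST}}[\Gamma,K_B(v,v')]$ form the least ST-saturated family.*
2. *If $\Gamma$ is colored, the sets $\mathcal I_{\mathrm{AT}}[\Gamma,K_B(v,v')]$ form the least AT-saturated family.*
3. *$\mathcal I_{\mathrm{DD}}[\Gamma,K^+(v,v')]$ is the downward closure of*
$$Q(v,v')\ \cup\bigcup_{\text{hubs }x=(u,X),\ y=(u',Y)}Q(v,u)\cdot\mathcal I_{\mathrm{ST}}[\Gamma^\bullet,K(x,y)]\cdot Q(u',v').\tag{2}$$

Before proving this, we deduce the remaining upper bound of Theorem 3.

**Corollary 14.** *For $n\ge2$, covering for $\mathrm{TL}_n(\mathrm{ST})$ and $\mathrm{TL}_n(\mathrm{DD})$ is in $(n-1)$-EXPSPACE.*

*Proof.* Let $N_m=\exp_{m-1}(|R|)$, so that $|R_m|\le N_m$. We claim that for fixed $m$, the imprints in Theorem 13 are computable in space polynomial in $N_m$ and the size of $\Gamma$.

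In a least saturated family, the sets $S_B$ depend only on themselves and on the sets $S_{B'}$ with $B'\subsetneq B$. We compute $S_B$ by iteration, and recompute each $S_{B'}$ recursively whenever it is needed. The recursion has depth at most $|B|+1$, and each call stores polynomially much data.

The ST-operation calls the AT-algorithm for $m-1$. If $m=1$, it needs only the least multiplicative family, which is computed in the same way. The DD-algorithm calls the ST-algorithm for $m$, and the AT-operation calls the DD-algorithm for $m$. All auxiliary graphs have polynomial size, so the claim follows by induction on $m$.

To test the condition of Proposition 7, we need only the *union* of the elements of the imprint, which is a subset of $R_{n-1}$. For ST, Lemma 12 shows that it is the union of the sets $Z_B$ of $\Gamma_A$. For DD, it is obtained by (2) and distributivity from $Q$, the sets $Z_B$ of $\Gamma_A^\bullet$, and the value $1$ of the empty word. Here $Q$ is a copy of $\rho(A^+)$, so the number of vertices and edges of $\Gamma_A^\bullet$ is polynomial in $|R|$.

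In both cases, we compute imprints only for $(n-1)$-graphs, and we handle elements of $R_n$ as subsets of $R_{n-1}$. The space used is polynomial in $|A|+N_{n-1}$. If the automata have $q$ states in total, then $N_{n-1}=\exp_{n-1}(q^2)$. ∎

We now prove Theorem 13. In each case, *soundness* says that the elements described belong to the imprint, and *completeness* provides a tower with no other values.

### A. The basis ST

**Soundness.** The optimal imprints form a multiplicative family by Lemma 6. Consider idempotents $E,F$ of this family as in the ST-operation, and any tower. There are loops $u,u'$ of content $B$ with $E\le\nu_1(u)$ and $F\le\nu_1(u')$. Taking powers, we may assume that they are idempotent modulo $\equiv_1$. By Lemma 8, all words $uzu'$ with $z\in K_B(v,v')$ have the same value $\nu_1$. This value is above each $E\nu_1(z)F$. By distributivity and Lemma 12, it is above $EZ_B(v,v')F$.

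**Completeness.** Let $S$ be ST-saturated. Let $\theta_0$ be the tower given by Lemma 12, and let $\theta_{k+1}=\theta_k^+$. We prove by induction on $|B|$ that, for large $k$, all words of content $B$ have their $\theta_k$-value in $S_B$. We omit endpoints from the notation. Empty words have value $1$.

Let $B\ne\emptyset$, and let $k$ work for its proper subsets. Let $\ell>|V|\,|R_m|$, where $V$ is the set of vertices. Write a word $w$ of content $B$ as $u_1\cdots u_du'$, where each $u_i$ is the shortest prefix of content $B$ of what remains, and $u'$ has smaller content. Then $u_i=p_ia_i$, where the edge of $a_i$ does not occur in $p_i$. Hence $r_i=\nu^{\theta_k}_1(p_i)\pi_1(a_i)$ belongs to $S_B$.

If $d\le2\ell$, repeated use of Lemma 10 bounds the $\theta_{k+2\ell}$-value of $w$ by $r_1\cdots r_d\,\nu_1^{\theta_k}(u')$, which is in $S_B$.

Otherwise, define $r'_1,\dots,r'_\ell\in S_B$ symmetrically, from the right. After removing at most $\ell$ factors on each side, the middle still has content $B$. Lemma 10 therefore gives
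$$\nu_1^{\theta_{k+2\ell}}(w)\le r_1\cdots r_i\;Z_B\;r'_{i'}\cdots r'_1\qquad\text{for all }i,i'\le\ell .$$
By the choice of $\ell$, there are $i<h\le\ell$ such that $u_i$ and $u_h$ end at the same vertex and $r_1\cdots r_i=r_1\cdots r_h$. Inserting the idempotent $E=(r_{i+1}\cdots r_h)^\omega\in S_B$ after $r_i$ does not change the product. For a suitable $i'$, we can likewise insert an idempotent $F\in S_B$ before $r'_{i'}$. Since $EZ_BF\in S_B$, the bound belongs to $S_B$.

### B. The basis AT

**Soundness.** The family $S$ of optimal imprints is multiplicative by Lemma 6. Fix $B\neq\emptyset$ and an AT-tower. The label of each edge of $\Gamma[S_B]$ is below the value of a word of color $B$ with the same endpoints. Apply Lemma 9 to these words. Nonempty words are sent to words of color $B$, so we obtain a DD-tower. Thus each element of $\mathcal I_{\mathrm{DD}}[\Gamma[S_B],K^+(v,v')]$ is below the value of a word in $K_B(v,v')$.

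**Completeness.** Let $S$ be AT-saturated. For an upward closed set $\mathcal B$ of nonempty colors, let $\Gamma_{\mathcal B}$ have the vertices of $\Gamma$ and, for each $B\in\mathcal B$, the edges of $\Gamma[S_B]$ with color $B$. We build an AT-tower on $\Gamma_{\mathcal B}$ such that $\nu_1(w)\in S_{c(w)}$ for all $w$. This suffices: when $\mathcal B$ contains all nonempty colors, each edge of $\Gamma$ has a copy in $\Gamma_{\mathcal B}$, and Lemma 9 applies.

We use induction on $|\mathcal B|$. The empty case is trivial. Let $D$ be minimal in $\mathcal B$, and let $\theta'$ be the tower on $\Gamma'=\Gamma_{\mathcal B\setminus\{D\}}$ given by induction. Call a word *long* if it has a letter whose color is not $D$. By minimality, this means that the color of the word is neither $D$ nor $\emptyset$.

The words that are not long are those of $\Gamma[S_D]$. Take an optimal DD-tower on them. Extend it by relating, at each level, all long words with the same endpoints and color. This gives an AT-tower $\theta$ on $\Gamma_{\mathcal B}$. By the AT-operation, $\nu_1^\theta(u)\in S_{c(u)}$ whenever $u$ is not long.

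Write a long word as $w=u_0a_1u_1\cdots a_ku_k$, where the $a_i$ are all its letters of color other than $D$. Let $[a_iu_i]$ be the letter of $\Gamma'$ that has the endpoints and color of $a_iu_i$ and the chain $\pi(a_i)\nu^\theta(u_i)$. It exists because $S$ is multiplicative. Define
$$f(w)=[a_1u_1]\cdots[a_{k-1}u_{k-1}],$$
which is the empty word at the source of $a_1$ if $k=1$.

We apply Lemma 11 to $\theta^+$, $\theta'$ and $f$. If $w'=u'_0a'_1\cdots$ is also long, then
$$f(ww')=f(w)\,[a_ku_ku'_0]\,f(w').$$
The $\equiv^+_j$-classes of $w$ and $w'$ determine the middle letter up to $\approx_j$. Multiplying $w$ by a word that is not long leaves $f(w)$ unchanged. This proves (a) and provides the word $h$ in (b). The loop $f(u)h$ has the color of $u$, which completes (b). Condition (c) holds because the color of a word determines whether it is long.

In the resulting tower, Lemma 6(2) bounds the value of a long word $w$ by
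$$\nu_1^\theta(u_0)\;\nu_1^{\theta'}(f(w))\;\pi_1(a_k)\;\nu_1^\theta(u_k)\in S_{c(w)}.$$
The value of any other word is below its $\theta$-value.

### C. The basis DD

**Soundness.** Fix a DD-tower on $\Gamma$. For each hub $x=(v,X)$, choose a nonempty loop $z_x$ at $v$ with $\pi_1(z_x)=X$. Let $N$ be a multiple of $\omega$ such that all $z_x^N$ are idempotent modulo $\equiv_1$. Assign $z_x$ to the idle edge at $x$. To a bridge from $x$ to $y$ labeled $r$, assign a word $z_x^Nzz_y^N$ with $\pi_1(z)=r$. By Lemma 6, the hypothesis of Lemma 9 holds.

We check that ST controls the resulting congruence $\equiv'_1$. Let $M$ be the monoid of loops at $v$ modulo $\equiv_1$, and let $g$ be the class of $z_x^N$. Since DD controls $\equiv_1$, the monoid $gMg$ satisfies
$$(st)^\omega=(st)^\omega t(st)^\omega .\tag{3}$$
It is thus aperiodic, so $z_x$ acts trivially on $g$ on both sides. The image of a loop at $x$ is therefore a power of $z_x$ or lies in $gMg$. It follows that $s\mapsto gs$ is a morphism from the monoid of these images into $gMg$. Unless the loops involved are all empty, this morphism fixes both sides of (3). So the monoid of images satisfies (3), which implies (1).

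Lemma 9 now shows that each element of $\mathcal I_{\mathrm{ST}}[\Gamma^\bullet,K(x,y)]$ is below the value of a word of $\Gamma$ with the corresponding endpoints. By Lemma 6, each element of (2) is below the value of a word in $K^+(v,v')$.

**Completeness.** We insert idempotents into words. To preserve all entries of the chains, the insertions must take place in disjoint factors. We choose these factors with a variant of Krieger's marker lemma [6], proved in Appendix B. A *gap* is a point between consecutive letters. Let $L=|V|\,|R_m|$.

**Lemma 15.** *One can declare some gaps of each word to be* cuts *so that the following holds for a constant $M$. Call a factor between consecutive cuts a* piece, *and call it* short *if its length is at most $L$.*

1. *Whether a gap is a cut depends only on the edges within distance $M$. Each gap at distance at least $M$ from both ends is within distance $M$ of a cut.*
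2. *A short piece $z$ is a loop. A piece adjacent to it either follows the same edges as $z$, or has length greater than $(2\omega+1)L$. In the second case, its $\omega|z|$ letters closest to $z$ follow the edges of $z^\omega$.*

We attach a hub and two chains $\alpha(u),\beta(u)$ to each piece $u$. If $u$ is short and starts at $v$, its hub is $(v,\pi_1(u))$, and both chains are the unit chain.

Otherwise, write $u=u_1u_2u_3$. Here $u_1$ has length $\omega|z|$ if $u$ follows a short piece $z$, and is empty if not. The factor $u_3$ is defined symmetrically. Then $|u_2|>L$, so two nonempty prefixes of $u_2$ have the same endpoint $v$ and the same image under $\pi_1$. This gives $\pi_1(u_2)=sX^\omega t$ with $X\in Q(v,v)$. The hub of $u$ is $(v,X)$, and we put
$$\alpha_1(u)=\pi_1(u_1)\,sX^\omega,\qquad\beta_1(u)=X^\omega t\,\pi_1(u_3).$$
If $\pi_j(u)\le\alpha_j(u)\beta_j(u)$, we can choose $\alpha_{j+1}(u)\in\alpha_j(u)$ and $\beta_{j+1}(u)\in\beta_j(u)$ with $\pi_{j+1}(u)\le\alpha_{j+1}(u)\beta_{j+1}(u)$. We make all choices by fixed rules. Then the hub and the first $j$ entries depend only on the $\approx_j$-class of $u$ and on the edges of the adjacent pieces.

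The *output* of a cut between pieces $u$ and $u'$ is a word of $\Gamma^\bullet$ from the hub of $u$ to that of $u'$. It consists of

- the bridge letter with chain $\beta(u)\alpha(u')$, unless both pieces are short, followed by
- the idle letter with chain $\pi(u')$, if $u'$ is short.

The bridge exists because its label begins and ends with the required idempotents. Next to a short piece, the idempotent comes from the factor $u_1$ or $u_3$. Two adjacent short pieces have the same hub.

Choose $M'$ large enough, compared with $M$, that the $M'$ letters on each side of a cut determine two complete pieces on each side. A cut is *safe* if it has at least $M'$ letters on each side. A word is *long* if it has length at least $3M'$. For a long word $w$, let $f(w)$ be the concatenation of the outputs of its safe cuts.

Iterating Lemma 10 gives a DD-tower $\theta$ in which the $\equiv_j$-class of a word determines its first and last $3M'$ letters up to $\approx_j$, and the whole word up to $\approx_j$ if it is not long. Let $\theta'$ be an optimal ST-tower on $\Gamma^\bullet$. We apply Lemma 11. In a product $ww'$, the cuts that are safe in the product but in neither factor lie within distance $M'$ of the junction. Their outputs are determined up to $\approx_j$ by the $\equiv_j$-classes of $w$ and $w'$. This gives (a). When $w$ ends and $w'$ begins with a long loop $e$, these outputs depend only on $e$, which gives (b). For (c), a loop that is idempotent modulo $\equiv_1$ and not long must be empty.

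It remains to bound the values in the resulting tower. A nonempty word $w$ that is not long has value at most $\pi_1(w)\in Q(v,v')$, by Lemma 6(2). Write a long word as $w=p\,u\cdots u'q$, where $u$ is the piece before the first safe cut and $u'$ is the piece after the last. Let $\gamma(w)$ be $\pi(pu)$ if $u$ is short, and $\pi(p)\alpha(u)$ otherwise. Let $\delta(w)=\beta(u')\pi(q)$. By construction,
$$\pi_m(w)\le\gamma_m(w)\,\pi_m(f(w))\,\delta_m(w).$$
The entries $\gamma_j(w)$ and $\delta_j(w)$ depend only on the $\equiv_j$-class of $w$. Lemma 6(2) bounds the value of $w$ by $\gamma_1(w)\,\nu_1^{\theta'}(f(w))\,\delta_1(w)$, which belongs to (2). This completes the proof of Theorem 13. ∎

## VI. Lower bounds

Write $\mathcal L_k=\mathrm{TL}_k(\mathrm{ST})$ and $\mathcal U_k=\mathrm{TL}_k(\mathrm{GR}^+)$. A family is *$k$-positive* if it is $\mathcal L_k$-coverable, and *$k$-negative* if it is not $\mathcal U_k$-coverable. Our instances will always be of one of these two kinds. They therefore have the same answer for all bases between ST and $\mathrm{GR}^+$.

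A map has *order $d$* if a transducer computes it in work space $O(\log\exp_d(p(|x|)))$ for a polynomial $p$. Order $0$ is logarithmic space. Applying a logarithmic space map to the output preserves the order.

A problem $X$ *reduces to level $k$ in order $d$* if a map of order $d$ sends each $x\in X$ to a $k$-negative family of NFAs, and each $x\notin X$ to a $k$-positive one. The alphabets constructed below do not depend on $X$ or $x$.

**Proposition 16.** *For $d\ge0$, every problem in $(d+1)$-EXPSPACE reduces to level $2$ in order $d$.*

**Proposition 17.** *If $X$ reduces to level $k\ge2$ in order $d$, then it does so with families of two languages, neither of which contains $\varepsilon$.*

**Proposition 18.** *Suppose that $X$ reduces to level $k\ge2$ in order $d$.*

1. *If $d\ge1$, then $X$ reduces to level $k+1$ in order $d-1$.*
2. *If $d=1$, a logarithmic space map produces an NFA whose language is outside $\mathcal U_{k+1}$ for $x\in X$, and in $\mathcal L_{k+1}$ for $x\notin X$.*
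3. *If $d=0$, the same holds with a DFA. Moreover, $X$ reduces to level $k$ in order $0$ with pairs of DFAs.*

These propositions imply the lower bounds of Theorem 3. By Propositions 16 and 18(1), every problem in $(n-1+d)$-EXPSPACE reduces to level $n$ in order $d$. We then apply Proposition 18(3) with $d=0$ and Proposition 18(2) with $d=1$. The reductions exchange positive and negative instances, which is harmless because space classes are closed under complement.

### A. Tools

By Lemma 2 and induction, the inverse image of an $\mathcal L_k$-congruence under a morphism is an $\mathcal L_k$-congruence. The same holds for $\mathcal U_k$ and nonerasing morphisms, which include restrictions to subalphabets. For $k\ge1$, a language of $\mathcal L_k$ over $\Sigma$ remains in $\mathcal L_k$ over a larger alphabet, since $\Sigma^*\in\mathcal L_1$. The following lemma is proved in Appendix C.

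**Lemma 19.** *Let $k\ge2$, and consider formulas of $\mathrm{TL}[\mathcal L_{k-1}]$ over an alphabet containing $\Sigma$.*

1. *Let $P\subseteq\Sigma^*$ be in $\mathcal L_k$. At a position whose label is outside $\Sigma$, a formula can express that the maximal factor over $\Sigma$ starting just after it is in $P$.*
2. *If $\varphi$ holds at no more than one position, a formula can select the nearest position on its right, or on its left, that satisfies a given formula $\psi$.*

**Hiding a bit.** Let $\diamond\notin\Sigma$ and $P\subseteq\Sigma^*$. From a word $u_0\diamond u_1\cdots\diamond u_r$ with all $u_i\in\Sigma^*$, form a string of $r$ bits whose $i$-th bit is $1$ exactly when $u_i\in P$. Let $\Lambda(P)$ consist of the words for which this string has a factor in $110^+11$. The second part of the next lemma is a variant of the strictness argument in [12].

**Lemma 20.**

1. *If $k\ge2$ and $P\in\mathcal L_k$, then $\Lambda(P)\in\mathcal L_{k+1}$.*
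2. *Suppose that $P_0\subseteq\Sigma^*\setminus P$ and $P_1\subseteq P$ are not $\mathcal U_k$-separable. Let $V=(\diamond(P_0\cup P_1))^*$. Then $V\cap\Lambda(P)$ and $V\setminus\Lambda(P)$ are not $\mathcal U_{k+1}$-separable.*

*Proof.* Let $\bar P=\Sigma^*\setminus P$. By Lemma 19, the language $J=\bar P(\diamond\bar P)^*$ is in $\mathcal L_k$. Then $\Lambda(P)$ is defined by
$$\mathrm F(\diamond\wedge\mathrm F_P(\diamond\wedge\mathrm F_P(\diamond\wedge\mathrm F_J(\diamond\wedge\mathrm F_P(\diamond\wedge\mathrm F_P(\diamond\vee max)))))).$$

For the second part, take a $\mathcal U_{k+1}$-congruence $\equiv'$, controlled by a $\mathcal U_k$-congruence $\equiv$. Choose $u_0\equiv u_1$ with $u_i\in P_i$, and write $\mathbf 0=\diamond u_0$ and $\mathbf 1=\diamond u_1$. Let $N\ge3$ be an idempotent exponent for $\equiv'$. Apply (1) to $e=\mathbf 0^N$, $s=\mathbf{10}^{N-1}$ and $t=\mathbf{110}^{N-2}$. The left side is in $V\setminus\Lambda(P)$ and the right side is in $V\cap\Lambda(P)$. ∎

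**Lemma 21.** *For every $k\ge1$, there is a language $H_k\in\mathcal L_{k+1}\setminus\mathcal U_k$.*

*Proof.* Such languages are known [12], and Lemma 20 gives a short construction. Over $\{a,b,c,d\}$, let $H_1\in\mathcal L_2$ be defined by $\mathrm F(a\wedge\mathrm F_{c^*}b)$. Any $\mathrm{GR}^+$-congruence relates $e=c^N$, $s=d^N$ and $t=b^Na^N$ for a suitable $N$. Only the right side of (1) is in $H_1$, so $H_1\notin\mathcal U_1$. Now let $H_{k+1}=\Lambda(H_k)$. ∎

**Certificates.** We use Kozen's construction [4] in the following form, proved in Appendix C. The *$\ell$-prefix* of a word is its prefix of length $\ell$, or the whole word if it is shorter.

**Lemma 22.** *Let $s\ge|x|$, and let $Y$ be a set of bit strings of a common length $O(s)$. Suppose that a fixed machine, given $x$, decides $Y$ in space $O(s)$. In space $O(\log s)$, one can produce from $x$ and $s$ a family of DFAs $D_i$ with the following properties, for some number $\ell$.*

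1. *Each $y\in Y$ is a prefix of a bit string $\hat y$ of length $\ell$ that all $D_i$ accept.*
2. *If a bit string has, for every $i$, the same $(\ell+1)$-prefix as some string accepted by $D_i$, then it equals $\hat y$ for some $y\in Y$.*

Consider a map of order $d+1$. For a suitable $s=\exp_d(p(|x|))$, the components of its output can be named with $s$ bits and inspected in space $O(s)$. The construction of Lemma 22 then has order $d$.

### B. Games

A *game* over $\Sigma$ is a finite set of nodes, one of which is the root. Each node $v$ has a rank in $\mathbb N$ and a language $K_v\subseteq\Sigma^*$, given by an NFA. A node of positive rank also has a set of *moves*, which are pairs of nodes of rank one less.

Let $\equiv$ be a congruence on $\Sigma^*$, and let $[K_v]$ be the set of classes meeting $K_v$. For a set $B$ of classes, we define $\mathrm{Win}(v,B)$ as follows.

- If $v$ has rank $0$, it means that $B\cap[K_v]\ne\emptyset$.
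- Otherwise, it means that some move $(u,u')$ satisfies $\mathrm{Win}(u,B\cap[K_v])$ and $\mathrm{Win}(u',B\cap[K_v])$.

This is monotone in $B$. The game is *won for $\equiv$* if Win holds for the root and the set of all classes.

**Cells.** A *symbol* is either a word of $\Sigma^*$, called a *datum*, or one of two new objects $c_v,d_v$ attached to a node $v$. A node $v$ *allows* the words of $K_v$, the symbol $d_v$, and the symbols $c_u,d_u$ for all $u$ of smaller rank.

A *cell* $(\kappa;y_1,y_2,y_3,y_4)$ consists of four symbols and a *kind* $\kappa$, which is a node or the extra value $\circ$. It is *legal after* a kind $\kappa'$ in two cases:

- $\kappa=\circ$, and each $y_i$ of the form $c_u$ satisfies $u=\kappa'$;
- $\kappa=\kappa'=v$ is a node allowing all four symbols, and $y_1=d_v$. In addition, $y_2,y_3$ are data if $v$ has rank $0$, and otherwise $(y_2,y_3)=(c_u,c_{u'})$ for a move $(u,u')$ of $v$.

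In a sequence, a cell is *legal* if it is legal after the kind of its predecessor. For the first cell, that kind is taken to be $\circ$.

A run of cells of kind $v$ must begin with an illegal cell. We show that the illegal cells can be placed out of reach of the logic exactly when the game is won.

Fix $\equiv$. The *type* of a datum is its class, and any other symbol is its own type. Let $\tau$ be the number of types. A *step* goes left or right, either to the adjacent cell or to the nearest cell containing a given type.

**Lemma 23.** *Consider a sequence of cells whose last kind is the root. If all cells within $4\tau+4$ steps of the first or last cell are legal, the game is won for $\equiv$.*

*Proof.* Let $i<i'$ be cells such that the kind of $i'$ is a node $v$ and the kind of $i$ is not $v$. Call the cells strictly between them *inner*, and let $B$ be the set of types in inner cells. Let $\mu=2|B|$ if $i$ has kind $\circ$, and $\mu=2|B|+1$ otherwise. We prove by induction on $\mu$ that if all cells within $2\mu+2$ steps of $i$ or $i'$ are legal, then $\mathrm{Win}(v,B)$ holds. In this predicate, only the types of data count. Each use of the induction hypothesis will concern cells within two steps of $i$ or $i'$. The lemma is the case of the first and last cells, since a legal first cell has kind $\circ$.

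Suppose that the first inner occurrence of some type is in a cell $j$ of kind $v$. Then we apply induction to $(i,j)$. If the last inner occurrence of some type is in a cell $j$ of another kind, we apply it to $(j,i')$. In both cases $B$ shrinks.

We may thus assume that no first occurrence has kind $v$, and that every last occurrence does. By legality, every type in $B$ is the type of a symbol allowed by $v$. As $i'$ is legal, its predecessor has kind $v$. That cell is inner and legal. If $v$ has rank $0$, it contains a word of $K_v$, and we are done. Otherwise, $d_v,c_u,c_{u'}\in B$ for a move $(u,u')$.

A legal inner cell whose kind is a node $v'\ne v$ contains $d_{v'}$. Hence $v'$ has smaller rank than $v$, and allows none of $d_v,c_u,c_{u'}$. The first inner occurrences of these three symbols therefore have kind $\circ$.

If $i$ does not have kind $\circ$, we replace it by the first inner cell containing $d_v$, which decreases $\mu$. Otherwise, let $j$ be the first inner cell containing $c_u$. By legality, $j-1$ has kind $u$, so $i<j-1$. The symbol $c_u$ does not occur between these two cells, and induction gives $\mathrm{Win}(u,B)$. The same argument gives $\mathrm{Win}(u',B)$. All classes in $B$ meet $K_v$, so $\mathrm{Win}(v,B)$ holds. ∎

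**Encoding cells.** Fix $k\ge2$. After adding unused nodes, we name the kinds by the strings of $s$ bits, with $0^s$ for $\circ$ and $1^s$ for the root. We write $c_v$ and $d_v$ as a new letter $c$ or $d$ followed by the name of $v$. Symbols are then words over $\Sigma'=\Sigma\sqcup\{0,1,c,d\}$.

A *written cell* is a list of words over $\Sigma'$: first the bits of a *header*, one at a time, and then the four symbols. The header consists of a flag, the name of the kind, and a bit string called the *certificate*. The flag is $001$ for a *normal* cell, $100$ for a *$1$-jump* and $010$ for a *$2$-jump*.

Let $\Theta$ be a fresh copy of the alphabet of $H_{k-1}$. A word
$$\sharp h_1\flat y_1\ \cdots\ \sharp h_r\flat y_r\qquad(h_i\in\Theta^*,\ y_i\in\Sigma'^*)$$
*spells* the list of those $y_i$ for which $h_i\in H_{k-1}$. The other factors are padding.

A *test* is a property of a written cell and a preceding kind. A finite nonempty set of tests is *adequate* if the following holds for some number $\ell'$.

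- (T1) A cell that is legal after $\kappa'$ can be written as a normal cell that passes all tests after $\kappa'$.
- (T2) Suppose that, for each test, we are given a normal cell passing it after $\kappa'$. If their headers have the same $\ell'$-prefix, and so do their corresponding symbols, then they are all legal after $\kappa'$.

For $p\in\{1,2\}$ and a test $T$, we define a language $L_{p,T}$. Its words are those spelling a sequence of written cells whose last kind is the root, and in which each cell either is a $p$-jump, or is normal and passes $T$.

**Lemma 24.** *Let the tests be adequate. If the game is not won for some $\mathcal L_k$-congruence, the family $(L_{p,T})$ is $k$-positive. If it is won for all $\mathcal U_k$-congruences, the family is $k$-negative.*

*Proof.* **First assertion.** Fix an $\mathcal L_k$-congruence for which the game is not won. By Lemma 19(1), a formula at a position $\sharp$ can test whether $h_i\in H_{k-1}$. It can also test whether $y_i$ is a bit, has a given type, or has a given $\ell'$-prefix.

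Each step is a bounded sequence of moves to the nearest position with such a property. For example, we reach the next cell by moving to the next symbol and then to the next bit. By Lemma 19(2), for any fixed sequence of steps from the first or last cell, formulas can express whether it succeeds. They can also determine the flag and kind of the cell reached, and the $\ell'$-prefixes of its header and symbols. Take an $\mathcal L_k$-congruence saturating these finitely many languages for all sequences of at most $4\tau+5$ steps.

Suppose that one class contains a word from each $L_{p,T}$. A sequence of at most $4\tau+4$ steps that succeeds in one of these words succeeds in all of them. The cells reached have the same flag. Since both values of $p$ occur, they are normal. Their preceding kinds and their $\ell'$-prefixes agree, so they are legal by (T2). Lemma 23, applied to any of the words, gives a contradiction.

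**Second assertion.** Let $\equiv$ be a $\mathcal U_k$-congruence on the whole alphabet. After refining it, we may assume that it refines and is controlled by a $\mathcal U_{k-1}$-congruence $\equiv_0$. Choose $h_0\equiv_0h_1$ in $\Theta^*$ with $h_0\notin H_{k-1}$ and $h_1\in H_{k-1}$. Let $z_1,\dots,z_r$ represent all $\equiv$-classes of words over $\Sigma'$, and put
$$e=(\sharp h_0\flat z_1\cdots\sharp h_0\flat z_r)^\omega .$$
For $y\equiv z_i$, obtain $e_y$ from $e$ by replacing its $i$-th factor $\sharp h_0\flat z_i$ by $\sharp h_1\flat y$. The word $\eta(y)=e\,e_y\,e$ spells $y$, and its class depends only on the class of $y$. Extend $\eta$ to lists by concatenation.

We have $e_y\equiv_0e$. By (1), the classes of the words $ete$ with $t\equiv_0e$ form a monoid satisfying (3). Lemma 8, for one vertex, therefore gives an exponent $N$ such that
$$\eta(E^NJF^N)\equiv\eta(E^NF^N)\tag{4}$$
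whenever the nonempty lists $E$ and $F$ contain the same classes and $J$ contains no other class.

The game is won for the restriction of $\equiv$ to $\Sigma^*$. Given $\mathrm{Win}(v,B)$, we construct two sequences $W_v^1,W_v^2$ of written cells, differing only in their flags, with these properties:

- their last kind is $v$, and $\eta(W_v^1)\equiv\eta(W_v^2)$;
- each cell of $W_v^p$ is a $p$-jump, or is normal and passes all tests;
- their data have classes in $B\cap[K_v]$, and their other symbols are allowed by $v$.

For the root, this gives a class meeting all $L_{p,T}$, as required.

We use induction on the rank, and write all new legal cells according to (T1). If $v$ has rank $0$, choose $y_2=y_3\in K_v$ with class in $B$, and let $E^p=(\circ;d_v,y_2,y_2,y_2)$. Otherwise, choose a winning move $(u,u')$, put $(y_2,y_3)=(c_u,c_{u'})$, and let
$$E^p=(\circ;d_v,d_v,d_v,d_v)\ \ W_u^p\ \ (\circ;c_u,c_u,c_u,c_u)\ \ W^p_{u'}\ \ (\circ;c_{u'},c_{u'},c_{u'},c_{u'}).$$
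Each symbol $y$ of $E^p$ is equivalent to a symbol $\tilde y$ allowed by $v$, with $\tilde y=y$ if $y$ is not a datum. Let $F$ list the cells $(v;d_v,y_2,y_3,\tilde y)$ for all these $y$. They are legal after $v$. Let $J^p$ be the first cell of $F$, flagged as a $p$-jump, and define
$$W_v^p=(E^p)^N\,J^p\,F^N .$$
The lists $E^p$ and $F$ contain the same classes, including those of both bits. By induction, $\eta(E^1)\equiv\eta(E^2)$. Hence (4) gives $\eta(W_v^1)\equiv\eta(W_v^2)$. The other properties hold by construction. ∎

*Proof of Proposition 17.* Given a family $K_0,\dots,K_r$, take nodes $0,\dots,r$ with root $r$. Node $v$ has rank $v$, language $K_v$ and, if $v>0$, the single move $(v-1,v-1)$. This game is won for a congruence exactly when one class meets all $K_v$.

Use a single test, which requires a legal cell with an empty certificate. It is adequate, so Lemma 24 gives two languages with the required behavior. Neither contains $\varepsilon$. Their NFAs store two kinds, a move, a counter, a state of a fixed automaton for $H_{k-1}$, and a state of one input NFA. They are computable from the family in logarithmic space. ∎

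*Proof of Proposition 16.* Truth of quantified Boolean formulas is PSPACE-complete under logarithmic space reductions [13, 15]. By padding, a problem $X$ in $(d+1)$-EXPSPACE reduces to it by a map of order $d+1$. Write the formula as $Q_1x_1\cdots Q_rx_r\,\varphi$, where $\varphi$ is a conjunction of clauses whose number is a power of two.

We build a game whose data are the literals, written as words of length $s$ over a two-letter alphabet. Unless stated otherwise, $K_v$ is the set of all literals.

- Below the root are layers $1,\dots,r$. Layer $i$ has nodes $v_{i,0}$ and $v_{i,1}$. The language of $v_{i,b}$ omits the literal falsified by $x_i=b$.
- A node just above layer $i$ has the move $(v_{i,0},v_{i,1})$ if $Q_i=\forall$. It has the two moves $(v_{i,b},v_{i,b})$ if $Q_i=\exists$.
- Below layer $r$ is a complete binary tree with top node $t$. Each node of layer $r$ has the move $(t,t)$, and each inner node of the tree has the pair of its children as its move. The leaves are the clauses, with their sets of literals as languages.

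If the formula is true, the game is won for every congruence. If it is false, the game is not won for the $\mathcal L_1$-congruence that identifies only the words longer than $s$.

Let $Y$ be the set of binary codes of the tuples $(\kappa',\kappa,y_1,\dots,y_4)$ whose data have length $s$ and whose cell is legal after $\kappa'$. We code the components in consecutive fields of fixed length. For a suitable $s=\exp_d(p(|x|))$, the set $Y$ is decidable in space $O(s)$. Apply Lemma 22, and use the following tests:

- for each $i$, the certificate is accepted by $D_i$;
- for each position $j$ of a code, the data have length $s$, and bit $j$ of the certificate equals bit $j$ of the code of the preceding kind and the cell.

The two parts of Lemma 22 give (T1) and (T2), with $\ell'=\ell+s+4$. An automaton for $L_{p,T}$ needs only counters up to $O(s)$, a state of one $D_i$, and a bounded number of bits. So the family is computable in space $O(\log s)$, that is, in order $d$. We conclude by Lemma 24 with $k=2$. ∎

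### C. Moving one level up

*Proof of Proposition 18.* By Proposition 17, we may assume that the reduction produces two NFAs $\mathcal A_0,\mathcal A_1$ over $\Sigma$, with disjoint sets of states, that reject $\varepsilon$.

The *record* of a transition of $\mathcal A_b$ is a bit string of fixed length. It starts with $b$, gives the source, letter and target, and says whether the source is initial and whether the target is final. Let $Y$ be the set of records. If $d\ge1$, we apply Lemma 22 to $Y$, in order $d-1$. If $d=0$, records have logarithmic length, and we take $\hat y=y$ and a single DFA accepting $Y$.

**Step 1: annotating runs.** Let $\Theta$ be a fresh copy of the alphabet of $H_k$. A *segment* is a word $a\natural h_1\cdots\natural h_r$ with $a\in\Sigma$ and $h_i\in\Theta^*$. It *carries* the string whose $i$-th bit is $1$ exactly when $h_i\in H_k$. Let $P_b$ consist of the words obtained from accepting runs of $\mathcal A_b$ by replacing each transition, with letter $a$ and record $y$, by a segment that starts with $a$ and carries $\hat y$.

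If $(\mathcal A_0,\mathcal A_1)$ is $k$-positive, so is $(P_0,P_1)$: take the inverse image of a separator under the morphism erasing the annotations.

If $(\mathcal A_0,\mathcal A_1)$ is $k$-negative, so is $(P_0,P_1)$. Indeed, given a $\mathcal U_k$-congruence, choose equivalent words $h_0\notin H_k$ and $h_1\in H_k$. Pulling the congruence back along $a\mapsto a(\natural h_0)^\ell$, we find words accepted by $\mathcal A_0$ and $\mathcal A_1$ whose images are equivalent. Annotating their accepting runs with $h_0$ and $h_1$ gives equivalent words of $P_0$ and $P_1$.

**Step 2: describing the annotations.** The language $P_0\cup P_1$ is an intersection of languages $C_i$. Each $C_i$ requires a nonempty sequence of segments, each carrying at least as many bits as a record, and imposes one of these conditions:

- all carried strings are accepted by one given automaton $D_j$;
- the letters agree with the records, the first source is initial, and the last target is final;
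- one given bit of each target equals the same bit of the next source.

For $d\ge1$, DFAs for all $C_i$ are computable in order $d-1$.

Define $\bar C_i\supseteq C_i$ by weakening the first condition: each carried string need only share its $(\ell+1)$-prefix with a string accepted by $D_j$. By Lemma 22, the intersection is unchanged. Moreover, $\bar C_i\in\mathcal L_{k+1}$. Indeed, $\mathrm F_{\Theta^*}$ moves to the next $\natural$, the modality $\mathrm F_{(\Theta\cup\{\natural\})^*}$ moves to the next segment, and Lemma 19(1) reads a bit because $H_k\in\mathcal L_{k+1}$. Only boundedly many bits of each segment have to be read.

**Step 3: the new instance.** Let $P$ be the set of words starting with a segment whose first carried bit is $1$. This is a fixed regular language, with $P_1\subseteq P$ and $P_0\cap P=\emptyset$. Let
$$V=(\diamond(P_0\cup P_1))^*=\bigcap_i(\diamond C_i)^*=\bigcap_i(\diamond\bar C_i)^* .$$
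By Lemma 19(1), each $(\diamond\bar C_i)^*$ is in $\mathcal L_{k+1}$, and so is $V$. The new family consists of $\Lambda(P)$, its complement, and all languages $(\diamond C_i)^*$.

Suppose that $x\in X$. By Step 1 and Lemma 20(2), the languages $V\cap\Lambda(P)$ and $V\setminus\Lambda(P)$ are not $\mathcal U_{k+1}$-separable. Hence the family is $(k+1)$-negative, and $V\cap\Lambda(P)\notin\mathcal U_{k+1}$.

Suppose that $x\notin X$. Some $K\in\mathcal L_k$ contains $P_1$ and avoids $P_0$. Then $V\cap\Lambda(P)=V\cap\Lambda(K)$, which is in $\mathcal L_{k+1}$ by Lemma 20(1). The complements of $V\setminus\Lambda(P)$ and of $V\cap\Lambda(P)$, together with the languages $(\diamond\bar C_i)^*$, are supersets in $\mathcal L_{k+1}$ of the members of the family. Their intersection is empty, so the family is $(k+1)$-positive. This proves the first assertion.

If $d=1$, the complement of $V\cap\Lambda(P)$ is a union of languages whose DFAs are computable in logarithmic space. This gives the NFA of the second assertion. If $d=0$, a DFA of polynomial size can store two consecutive records. We can therefore compute DFAs for $P_0$, $P_1$ and $V\cap\Lambda(P)$ in logarithmic space, which proves the third assertion. ∎

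## VII. Conclusion

For the bases ST and DD, we have determined the complexity of separation and covering from level two on, and of membership from level three on. Each further level costs exactly one exponential in space. The lower bounds extend to all group bases and to their extensions $\mathcal G^+$.

We have not obtained upper bounds for infinite group bases. A single finite group can be represented by its Cayley graph in the framework of Section IV. An infinite basis would require an effective choice of one group that suffices for a given input. We do not know whether the lower bounds of Theorem 3 are tight for the modulo languages or for GR.

## Appendix A. Missing proof in Section IV

*Proof of Lemma 8.* We compute modulo $\equiv$. Taking $e$ empty in (1) shows that the monoid of loops at each vertex satisfies (3). This identity defines the variety $\mathbf{DA}$, whose members are aperiodic and which is closed under reversal (see [2]).

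We claim that for each path $z$ that starts at the vertex of $u$ and has content included in $B$, there is a path $\bar z$ with $uz\bar z=u$. This is clear if $z$ is empty. Suppose that it holds for $z$, and extend $z$ by an edge $a\in B$. Write $u=paq$. The loop $g=\bar zuz$ is idempotent, and $uzg=uz$. Since $g=(\bar zp)(aqz)$ is a product of two loops, (3) gives $g\,aqz\,g=g$. Hence
$$uza\,(qzg\bar z)=uz\,(g\,aqz\,g)\,\bar z=uzg\bar z=u,$$
which proves the claim. The symmetric claim holds for $v$.

Let $w=uzv$ and $w'=uz'v$ be as in the lemma. The claims give paths $y,y'$ with $wy=u$ and $y'w'=v$. Thus $w'=uw'=w\alpha$ for the loop $\alpha=yw'$, and $w=wv=\beta w'$ for the loop $\beta=wy'$. Therefore $w=\beta w\alpha=\beta^\omega w\alpha^\omega$. By aperiodicity, $w=w\alpha=w'$. ∎

## Appendix B. Missing proof in Section V

*Proof of Lemma 15.* Let $L'=(2\omega+1)L$. The *window* of a gap is the sequence of $2L'$ edges centered at it. Fix a total order on the $W$ possible windows. A gap is a cut if it is at distance at least $2L'$ from both ends and no gap within distance $L'$ has a smaller window.

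Put $M=(W+2)L'$. Start from a gap at distance at least $M$ from both ends, and repeatedly move to a gap with a smaller window within distance $L'$. We reach a cut after fewer than $W$ moves. This proves the first assertion.

Now let $i$ and $i+d$ be consecutive cuts with $d\le L'$. Their windows are equal, so the union of these windows has period $d$. We show that $d$ is the least period $p$ of the window. By the theorem of Fine and Wilf, $p$ divides $d$, so the union has period $p$. The gap $i+p$ then has the same window as $i$. Every gap within distance $L'$ of it is within distance $L'$ of $i$ or $i+d$. So $i+p$ is a cut, and $p=d$.

Two adjacent pieces share the window of their common cut. If both have length at most $L'$, they therefore have the same length, and by periodicity the same edges. Periodicity also shows that a short piece $z$ is a loop. Since $\omega|z|\le L'$, it is preceded and followed by the edges of $z^\omega$. ∎

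## Appendix C. Missing proofs in Section VI

*Proof of Lemma 19.* For the first assertion, we translate each formula $\varphi$ over $\Sigma$ into three formulas $\varphi^l,\varphi^c,\varphi^r$. They simulate $\varphi$ at the left delimiter of a maximal factor over $\Sigma$, inside that factor, and at its right delimiter.

The atoms $min$, $max$ and $a$ become $(\top,\bot,\bot)$, $(\bot,\bot,\top)$ and $(\bot,a,\bot)$. Boolean connectives are translated componentwise. Writing $\Sigma$ for the disjunction of its letters, we put
$$(\mathrm F_K\psi)^l=(\mathrm F_K\psi)^c=\mathrm F_K\big((\Sigma\wedge\psi^c)\vee(\neg\Sigma\wedge\psi^r)\big),\qquad(\mathrm F_K\psi)^r=\bot .$$
Past modalities are symmetric. Since $K\subseteq\Sigma^*$, no delimiter is crossed. Since $k-1\ge1$, the language $K$ belongs to $\mathcal L_{k-1}$ over the larger alphabet. If $\varphi$ defines $P$, the required formula is $\varphi^l$.

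For the second assertion, use $\psi\wedge\mathrm P\varphi\wedge\neg\mathrm P(\psi\wedge\mathrm P\varphi)$ or its mirror image. ∎

*Proof of Lemma 22.* Convert the machine to a deterministic one-tape machine, and add a clock so that it runs for the same number of steps on all $y$ of the given length. It still uses $O(s)$ cells. Write a configuration as a row of cells, with the state attached to the scanned cell and each cell coded by a fixed number of bits. Let $\hat y$ be $y$ followed by all configurations of the run on $x$ and $y$. For $y\in Y$, these strings have a common length $\ell$.

One automaton checks the format, and checks that the string ends with its first halting configuration, which must be accepting. For each cell, another automaton checks that its initial content agrees with $x$ and $y$. It also checks that each later content follows from the three cells around it in the preceding configuration. These automata store counters up to $O(s)$ and boundedly many cells. They can thus be produced in space $O(\log s)$, and they accept all $\hat y$ with $y\in Y$.

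Consider a string as in the second assertion. Its $(\ell+1)$-prefix violates none of the checks. By induction on the configurations, this prefix follows the actual run on its initial part $y$. If the string has length at most $\ell$, all automata accept it, so it is $\hat y$ and $y\in Y$. It cannot be longer, because the run halts after $\ell$ bits and the first automaton permits no further bit. ∎
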